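\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AH}{\mathbb{AH}}
\newcommand{\dAH}{\mathbb{AH}^{\vartriangleright}}
\newcommand{\dHaus}{\mathbb{H}^{\vartriangleright}}
\newcommand{\ned}{\mathsf{ned}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\wgt}{\mathsf{wgt}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ba}{\mathbf{a}}

\title{Short Proofs for the Asymptotic Hausdorff Distance}
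\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Asymptotic Hausdorff} lifting $\AH_d$ of Fisman and Meirom compares two sets through their large elements. Their central theorem says that $\AH_d$ is a pseudo-metric whenever $d$ has the asymptotic separation property. We deduce it in a few lines from the classical Hausdorff inequality, by adding the small elements of the middle set to the target set.

The main theorem of their algorithmic part expresses the lifted normalized edit distance between bounded context-free languages through a family of linear programs. We prove it in about a page, from a single limit law. The proof covers semi-linear as well as linear exponent sets. We also show that the distance can be irrational, and adjust the exponential-time algorithm accordingly.
\end{abstract}

\section{Introduction}

In repair and in robustness analysis one asks how far the words of a language $X$ are from a language $Y$. Counting edits usually gives an infinite answer, so Benedikt, Puppis and Riveros~\cite{BPR} count edits per letter on long words. For instance, the word $b$ should not make $a^*\cup b$ look far from $a^*$, whereas $(ab)^*$ should stay far from $a^*$, since half of its letters must change.

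Fisman and Meirom~\cite{FM} turned this idea into a general construction. Given a distance $d$ and a size function $s$, they put
\[
 \dAH_d(X,Y)=\lim_{k\to\infty}\ \sup_{x\in X,\ s(x)\ge k}\ \inf_{y\in Y}d(x,y),
\]
and let $\AH_d$ be its symmetrization. Their work has two principal theorems.
\begin{enumerate}
\item \emph{The pseudo-metric theorem.} If large elements are asymptotically as far as possible from small ones, then $\dAH_d$ satisfies the triangle inequality, and $\AH_d$ is a pseudo-metric.
\item \emph{The linear programming theorem.} For the normalized edit distance $\ned$ and bounded context-free languages, $\dAH_{\ned}(X,Y)=\sup_{\ba}F(\ba)$. Here $\ba$ ranges over the directions in which $X$ grows, and $F(\ba)$ is the least value of finitely many explicit linear programs.
\end{enumerate}
Our contribution is a simpler proof of each (Theorems~\ref{thm:triangle} and~\ref{thm:LP}). Neither proof uses any result of~\cite{FM}.

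The obstacle in the first theorem is that a route from $X$ to $Z$ may pass through a small element of $Y$, about which $\dAH_d(Y,Z)$ says nothing. We add those elements to $Z$. This does not change $\dAH_d(X,Z)$, and afterwards the ordinary Hausdorff inequality applies.

For the second theorem we show that the distance from a word to $Y$ \emph{converges} to $F(\ba)$ as the word grows in direction $\ba$. One inequality comes from taking a limit of edge frequencies. The other comes from running around the cycles of one fixed flow.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:AH} proves the first theorem. Sections~\ref{sec:words} and~\ref{sec:LP} prove the second. The appendix contains an example and the proofs of two corollaries, none of which is needed for either theorem.

\section{Related Arguments in the Literature}\label{sec:lit}

\paragraph{The original proofs.}
The definitions, the linear programs and the two theorem statements are due to Fisman and Meirom~\cite{FM}, as is the plan of translating between edit paths and flows. We know of no earlier proofs other than theirs.

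For the triangle inequality, they first characterize $\dAH_d$ by sequences. They then choose approximate nearest points in $Y$ and distinguish cases according to the sizes of these points. Insensitivity to outliers is proved separately, by another case analysis. Below, that insensitivity is proved first and the triangle inequality is its consequence.

For the linear programming theorem, they turn each edit path into an exactly feasible solution. This requires closing its walks, moving both exponent vectors back into their linear sets, and perturbing the direction. In the converse direction they clear denominators and build Euler tours. Both halves then appeal to continuity of $F$. Our argument has none of these steps.

\paragraph{Hausdorff-type distances.}
The inequality~\eqref{eq:classical} below is the usual step in the proof that the Hausdorff distance is a metric; see~\cite[Section~7.3]{BBI}. Conditions saying that bounded sets have bounded neighbourhoods, which resemble asymptotic separation, occur in bornological convergence~\cite{BL}. That theory compares sets inside bounded regions rather than outside them.

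\paragraph{Long walks and cycles.}
Decomposing a circulation into cycles is standard~\cite[Section~3.5]{AMO}. So is the principle that the limiting averages of long walks in a strongly connected graph are the convex combinations of cycle averages. It appears for rotation sets in Ziemian~\cite{Ziemian} and for periodic graphs in Fritz~\cite{Fritz}. Lemma~\ref{lem:limit} applies this principle to a chain of edit graphs, and we prove everything we need of it. Product edit graphs were used for distances between regular languages in~\cite{FMRST,FGW}.

\medskip
In short, the tools are classical. What is new is the reduction in Section~\ref{sec:AH} and the use of a limit law in place of exact corrections in Section~\ref{sec:LP}.

\section{The Asymptotic Hausdorff Pseudo-Metric}\label{sec:AH}

\subsection{Defining the Lifting}

Let $d$ be a pseudo-metric on a set $M$, let $s\colon M\to\R_{\ge0}$ be a size function, and put $\delta=\sup d\in[0,\infty]$. Suprema and infima of distances are taken in $[0,\delta]$. Thus $\sup\emptyset=0$ and $\inf\emptyset=\delta$, and every distance below is at most $\delta$, as in~\cite{FM}. Write
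\[
 d(x,Y)=\inf_{y\in Y}d(x,y),\qquad
 \dHaus_d(X,Y)=\sup_{x\in X}d(x,Y),\qquad
 X_{\ge k}=\{x\in X: s(x)\ge k\}.
\]
A set or sequence is \emph{$s$-bounded} if $s$ is bounded on it.

\begin{definition}[Asymptotic separation]
The pseudo-metric $d$ has the \emph{asymptotic separation property} if $d(x_k,y_k)\to\delta$ whenever $s(x_k)\to\infty$ and $(y_k)$ is $s$-bounded.
\end{definition}

The wording in~\cite{FM} asks this for every $s$-unbounded sequence $(x_k)$, so their hypothesis implies ours.

\begin{definition}[The lifting]
For $X,Y\subseteq M$, let
\[
 \dAH_d(X,Y)=\lim_{k\to\infty}\dHaus_d(X_{\ge k},Y),\qquad
 \AH_d(X,Y)=\max\{\dAH_d(X,Y),\dAH_d(Y,X)\}.
\]
\end{definition}

The limit exists in $[0,\delta]$ because its terms do not increase.

\subsection{The Triangle Inequality}

\begin{theorem}[Fisman--Meirom]\label{thm:triangle}
If $d$ has the asymptotic separation property, then for all $X,Y,Z\subseteq M$,
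\[
 \dAH_d(X,Z)\le \dAH_d(X,Y)+\dAH_d(Y,Z).
\]
Consequently $\AH_d$ is a pseudo-metric on the subsets of $M$, with values in $[0,\delta]$.
\end{theorem}

Separation enters only through the following claim.

\begin{claim}[Outlier insensitivity]\label{clm:outlier}
If $d$ has the asymptotic separation property and $B$ is $s$-bounded, then $\dAH_d(X,Z\cup B)=\dAH_d(X,Z)$ for all $X,Z\subseteq M$.
\end{claim}

\begin{proof}
Let $r<\delta$. Every $x$ of sufficiently large size has $d(x,B)\ge r$. Otherwise there would be $x_k$ with $s(x_k)\ge k$ and $y_k\in B$ with $d(x_k,y_k)<r$, contrary to separation. Since $d(x,Z\cup B)=\min\{d(x,Z),d(x,B)\}$, it follows that
\[
 \min\{\dAH_d(X,Z),r\}\le\dAH_d(X,Z\cup B)\le\dAH_d(X,Z).
\]
Let $r\uparrow\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Fix $k$ and put $W=Z\cup\{y\in Y:s(y)<k\}$. Taking the infimum over $y\in Y$ in $d(x,W)\le d(x,y)+d(y,W)$ gives, for every $x$,
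\begin{equation}\label{eq:classical}
 d(x,W)\le d(x,Y)+\dHaus_d(Y,W).
\end{equation}
As $W$ contains both $Z$ and $Y\setminus Y_{\ge k}$, we have $\dHaus_d(Y,W)\le\dHaus_d(Y_{\ge k},Z)$. By Claim~\ref{clm:outlier} and~\eqref{eq:classical},
\[
 \dAH_d(X,Z)=\dAH_d(X,W)\le\dAH_d(X,Y)+\dHaus_d(Y_{\ge k},Z).
\]
Letting $k\to\infty$ proves the inequality. The function $\AH_d$ inherits it, is symmetric, and vanishes on the diagonal.
\end{proof}

\section{Words and Edit Distances (Preliminaries)}\label{sec:words}

From now on the elements are words over a finite alphabet $\Sigma$, and size is length. An \emph{edit operation} is a pair $(\sigma,\sigma')\in(\Sigma\cup\{\varepsilon\})^2$ other than $(\varepsilon,\varepsilon)$. It is a \emph{no-op}, of weight $0$, if $\sigma=\sigma'$, and it has weight $1$ otherwise. The operation $(\sigma,\varepsilon)$ is a deletion and $(\varepsilon,\sigma')$ is an insertion.

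An \emph{edit path} $p\colon x\leadsto y$ is a sequence of operations whose first components spell the source $x$ and whose second components spell the target $y$. It has length $|p|$, total weight $\wgt(p)$, and $\cost(p)=\wgt(p)/|p|$, where the empty path has cost $0$. Over all such paths, the least weight is the edit distance $\ed(x,y)$ and the least cost is the normalized edit distance $\ned(x,y)$ of Marzal and Vidal~\cite{MV}. The latter is a metric~\cite{FGMW}, although we shall not use this.

\begin{claim}[Moving the endpoints]\label{clm:move}
Let $q\colon x'\leadsto y'$, and suppose $\ed(x',x)+\ed(y',y)\le K$. Then there is $p\colon x\leadsto y$ whose length and weight each differ from those of $q$ by at most $K$.
\end{claim}

\begin{proof}
By induction and symmetry, it suffices to treat one edit of the source. To substitute or delete a letter, replace it by the new letter or by $\varepsilon$ in the operation that reads it, and discard that operation if it becomes $(\varepsilon,\varepsilon)$. To insert a letter $\sigma$, add the operation $(\sigma,\varepsilon)$ at the corresponding place. Length and weight each change by at most one.
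\end{proof}

\section{On the Linear Programs for $\AH_{\ned}$}\label{sec:LP}

\subsection{Setting Up the Programs}

\paragraph{Bounded languages.}
Fix nonempty words $x_1,\dots,x_n$ and $y_1,\dots,y_m$. For $\alpha\in\N^n$ and $\beta\in\N^m$, write $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and $y^\beta=y_1^{\beta_1}\cdots y_m^{\beta_m}$. Inserting and deleting whole copies of the words $x_i$ shows that
\begin{equation}\label{eq:exponents}
 \ed(x^\alpha,x^{\alpha'})\le\sum_i|x_i|\,|\alpha_i-\alpha_i'|,
\end{equation}
and the same holds for $y$. We consider languages
\[
 X=\{x^\alpha:\alpha\in S_X\},\qquad Y=\{y^\beta:\beta\in S_Y\}.
\]
Here $S_X\subseteq\N^n$ is arbitrary, and $S_Y$ is nonempty and \emph{semi-linear}. That is, $S_Y$ is a finite union of \emph{linear} sets $v_0+V\N^r$, with $v_0\in\N^m$ and $V\in\N^{m\times r}$. Every bounded context-free language has such a presentation with a semi-linear exponent set~\cite{GS}. The proof in~\cite{FM} treats the case where both exponent sets are linear.

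\paragraph{Directions.}
For $\alpha\ne0$, the vector $\dir(\alpha)=\alpha/|x^\alpha|$ lies in the compact simplex
\[
 \Delta=\Bigl\{\ba\in\R_{\ge0}^n:\sum_i|x_i|a_i=1\Bigr\}.
\]
A sequence of vectors $\alpha$ \emph{grows in direction} $\ba$ if $|x^\alpha|\to\infty$ and $\dir(\alpha)\to\ba$. Let $D_X$ be the set of directions in which some sequence from $S_X$ grows.

If $S_X=u_0+U\N^k$, then $D_X=\Delta\cap U\R_{\ge0}^k$, which is the direction polytope of~\cite{FM}. Indeed, $(\alpha-u_0)/|x^\alpha|$ lies in the cone $U\R_{\ge0}^k$, and finitely generated cones are closed. Conversely, if $\ba=U\eta\in\Delta$ with $\eta\ge0$, then $u_0+U\lfloor t\eta\rfloor$ grows in direction $\ba$ as $t\to\infty$.

\paragraph{Cyclic edit graphs.}
Number the letters of a word from $0$. The directed multigraph $G_{ij}$ has vertex set $\mathbb Z_{|x_i|}\times\mathbb Z_{|y_j|}$. Three edges leave the vertex $(g,h)$. They lead to
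\[
 (g+1,h),\qquad (g,h+1),\qquad (g+1,h+1),
\]
and carry the operations $(x_i[g],\varepsilon)$, $(\varepsilon,y_j[h])$ and $(x_i[g],y_j[h])$, respectively. This graph is strongly connected. A closed walk at the origin $(0,0)$ spells an edit path from a power of $x_i$ to a power of $y_j$.

\paragraph{Interleavings.}
An \emph{interleaving} $\pi$ is a sequence of cells $(i,j)$ from $(1,1)$ to $(n,m)$, in which each step increases one coordinate by one. Let $\Pi$ be the finite set of interleavings, and let $G_\pi$ be the disjoint union of the graphs $G_{ij}$ with $(i,j)\in\pi$.

\paragraph{The linear program.}
For a real vector $f$ indexed by the edges of $G_\pi$, define the following linear functions of $f$.
\begin{itemize}
\item $\len(f)=\sum_e f_e$ and $\wgt(f)=\sum_e f_e\,\wgt(e)$.
\item $\partial f$ records, at each vertex, outflow minus inflow.
\item $(Af)_i$ is the total flow on edges that read a source letter from $x_i$, divided by $|x_i|$.
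\item $(Bf)_j$ is the total flow on edges that read a target letter from $y_j$, divided by $|y_j|$.
\end{itemize}
Suppose $S_Y=v_0+V\N^r$. For $\ba\in\Delta$ and $\pi\in\Pi$, the program $\LP_{\ba,\pi}$ of~\cite{FM} minimizes $\wgt(f)$ over $f\ge0$, $\tau\in\R_{\ge0}^r$ and $\lambda\in(0,1]$, subject to
\begin{equation}\label{eq:LP}
 \len(f)=1,\qquad \partial f=0,\qquad Af=\lambda\ba,\qquad Bf=V\tau.
\end{equation}
Let $\OPT_{\ba,\pi}$ be the infimum of its objective, and put
\[
 F(\ba)=\min_{\pi\in\Pi}\OPT_{\ba,\pi}.
\]
For semi-linear $S_Y$, this minimum also ranges over the linear components of $S_Y$.

Every program is feasible. Take $\lambda=1$ and $\tau=0$, and for each $i$ send flow $a_i$ around a cycle of $|x_i|$ deletions in one graph $G_{ij}$ of $\pi$. Hence $F(\ba)\le1$.

\subsection{The Formula and Its Proof}

\begin{theorem}[Fisman--Meirom, for linear exponent sets]\label{thm:LP}
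For $X$ and $Y$ as above, and in particular for bounded context-free languages,
\[
 \dAH_{\ned}(X,Y)=\sup_{\ba\in D_X}F(\ba).
\]
If $X$ is infinite, the supremum is attained.
\end{theorem}

We derive the theorem from a statement in which the set $S_X$ plays no role.

\begin{lemma}[Limit law]\label{lem:limit}
If a sequence of vectors $\alpha\in\N^n$ grows in direction $\ba$, then $\ned(x^\alpha,Y)\to F(\ba)$.
\end{lemma}

\begin{proof}
Both $\ned(x^\alpha,Y)$ and $F(\ba)$ are minima over the linear components of $S_Y$, so we may assume $S_Y=v_0+V\N^r$. We suppress the index of the sequence.

\medskip\noindent\emph{From edit paths to a flow.}
Let $\rho=\liminf\ned(x^\alpha,Y)$. Along a subsequence, choose $\beta\in S_Y$ and $p\colon x^\alpha\leadsto y^\beta$ with $\cost(p)\to\rho$.

Assign each operation of $p$ to a cell $(i,j)$, as follows. Just before the operation, the first unread source letter lies in the factor $x_i^{\alpha_i}$, and the first unread target letter lies in $y_j^{\beta_j}$. Use $i=n$ if the source is exhausted, and $j=m$ if the target is. Neither index decreases along $p$. So the cells used lie on an interleaving $\pi$, and the operations assigned to one cell are consecutive. Taking positions in the two factors modulo $|x_i|$ and $|y_j|$, these operations trace a single walk in $G_{ij}$. The vector $N$ that counts edge traversals therefore satisfies
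\[
 \len(N)=|p|,\quad \wgt(N)=\wgt(p),\quad \|\partial N\|_\infty\le1,\quad AN=\alpha,\quad BN=\beta.
\]

The entries of $N/|p|$ and the ratio $|x^\alpha|/|p|$ lie in $[0,1]$. Pass to a further subsequence on which $\pi$ is constant, $N/|p|\to f$ and $|x^\alpha|/|p|\to\lambda$. Since $|p|\ge|x^\alpha|\to\infty$, dividing the display by $|p|$ gives
\[
 \len(f)=1,\quad \wgt(f)=\rho,\quad \partial f=0,\quad Af=\lambda\ba,\quad Bf=\lim\frac{\beta-v_0}{|p|}.
\]
The last limit lies in the closed cone $V\R_{\ge0}^r$, so it equals $V\tau$ for some $\tau\ge0$. If $\lambda>0$, then $(f,\tau,\lambda)$ is feasible and $\rho\ge F(\ba)$. If $\lambda=0$, then $Af=0$, so only insertions carry flow and $\rho=1\ge F(\ba)$.

\medskip\noindent\emph{From a flow to edit paths.}
Fix $\pi$ and any feasible solution $(f,\tau,\lambda)$ of $\LP_{\ba,\pi}$. Since $\partial f=0$, we can write $f=\sum_C\mu_C\mathbf 1_C$, a finite sum over directed cycles with $\mu_C>0$. (Follow edges of positive flow until a vertex repeats, subtract the least flow on the resulting cycle from all its edges, and continue. Each round empties an edge.) For each $C$, fix a walk from the origin of its graph to a vertex of $C$, and a walk back.

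Put $L=|x^\alpha|/\lambda$, so that $L\to\infty$ and $\alpha=L\lambda\ba+o(L)$. For each $C$, walk from the origin to $C$, go around it $\lfloor L\mu_C\rfloor$ times, and return. Concatenate the edit paths spelled by these closed walks, in the order of their cells in $\pi$. Neither cell index decreases, so the result is an edit path $q\colon x^{\alpha'}\leadsto y^{\beta'}$ for some $\alpha'$ and $\beta'$. Its edge counts are $Lf+O(1)$, with a constant independent of $L$. By~\eqref{eq:LP},
\[
 |q|=L+O(1),\quad \wgt(q)=L\,\wgt(f)+O(1),\quad
 \alpha'=L\lambda\ba+O(1),\quad \beta'=LV\tau+O(1).
\]
Let $\beta=v_0+V\lfloor L\tau\rfloor\in S_Y$. Then $\alpha'-\alpha=o(L)$ and $\beta'-\beta=O(1)$. By~\eqref{eq:exponents} and Claim~\ref{clm:move}, there is a path $x^\alpha\leadsto y^\beta$ of length $L+o(L)$ and weight $L\,\wgt(f)+o(L)$. Hence $\limsup\ned(x^\alpha,Y)\le\wgt(f)$. Taking the infimum over $\pi$ and over feasible solutions gives $\limsup\ned(x^\alpha,Y)\le F(\ba)$.
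\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
If $X$ is finite, then $D_X=\emptyset$ and both sides are $0$. Otherwise $\dAH_{\ned}(X,Y)$, being an upper limit, is the largest limit of $\ned(x^\alpha,Y)$ along sequences from $S_X$ with $|x^\alpha|\to\infty$. Since $\Delta$ is compact, each such sequence has a subsequence growing in some direction of $D_X$. Every direction of $D_X$ occurs, by definition. By Lemma~\ref{lem:limit}, the possible limits are therefore exactly the values $F(\ba)$ with $\ba\in D_X$.
\end{proof}

\subsection{Consequences for Computation}

\begin{example}\label{ex:golden}
Let $X=a^*b^*$ and $Y=b^*(ac)^*$. The directions of $X$ are $(t,1-t)$ for $0\le t\le1$. Appendix~\ref{app:example} shows that
\[
 F(t,1-t)=\min\Bigl\{t,\frac1{1+t}\Bigr\},
 \qquad\text{and so}\qquad
 \dAH_{\ned}(X,Y)=\frac{\sqrt5-1}{2}.
\]
\end{example}

\begin{remark}
The proofs in~\cite{FM} of the continuity of $F$ and of the exponential-time algorithm treat $F$ as piecewise linear. However, $\ba$ multiplies the variable $\lambda$ in~\eqref{eq:LP}, and Example~\ref{ex:golden} shows that $F$ need not be piecewise linear. Moreover, evaluating $F$ at the vertices of a rational hyperplane arrangement cannot produce an irrational value. Both conclusions remain true, in the following form.
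\end{remark}

\begin{corollary}\label{cor:cont}
The function $F$ is continuous on $\Delta$.
\end{corollary}

\begin{corollary}\label{cor:exp}
Suppose $X$ and $Y$ are given by their bounding words and by generators of semi-linear exponent sets. Then $\dAH_{\ned}(X,Y)$ is a real algebraic number. An integer polynomial and an isolating interval for it can be computed in exponential time.
\end{corollary}

\section{Discussion}

Both proofs discard negligible parts before doing any estimation. In the first, the small elements of the middle set are absorbed by the target. In the second, the ends of the walks and the offset $v_0$ vanish in the limit, so an individual edit path never has to be made into a feasible solution.

We have not revisited the results of~\cite{FM} on general regular languages. Example~\ref{ex:golden} shows that an exact algorithm for that class must handle irrational answers. It is natural to ask whether the distance between two regular languages is always algebraic.

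\appendix

\section{Details of Example~\ref{ex:golden}}\label{app:example}

Let $g,h\ge1$, and let $p$ be an edit path from $a^gb^h$ to a word of $b^*(ac)^*$. If $p$ has $z$ no-ops, its cost is $1-z/|p|$. The letters $a$ and $b$ occur in opposite orders in the source and the target, so all no-ops are on the same letter.

If they are on $b$, then $z/|p|\le h/(g+h)$. The target $b^h$ attains this bound.

Suppose instead that there are $z\ge1$ no-ops on $a$. Between consecutive no-ops some operation writes a $c$, and after the last no-op come the $h$ operations that read the letters $b$. Hence
\[
 \frac z{|p|}\le\frac z{2z-1+h}\le\frac g{2g-1+h}.
\]
The target $(ac)^g$ attains this bound: match every $a$, insert every $c$ but the last, substitute the last $c$ for the first $b$, and delete the remaining letters. Therefore
\[
 \ned(a^gb^h,Y)=\min\Bigl\{\frac g{g+h},\ 1-\frac g{2g-1+h}\Bigr\}.
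\]
Let $g+h\to\infty$ with $g/(g+h)\to t$. Lemma~\ref{lem:limit} gives $F(t,1-t)=\min\{t,1/(1+t)\}$. The first term increases and the second decreases, so the maximum occurs where $t(1+t)=1$.

\section{Proofs of the Corollaries of Section~\ref{sec:LP}}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Let $\ba_k\to\ba$ in $\Delta$. For each $k$, the vectors $\lfloor t\ba_k\rfloor$ grow in direction $\ba_k$ as $t\to\infty$. By Lemma~\ref{lem:limit}, we can choose $\alpha^{(k)}$ with
\[
 |x^{\alpha^{(k)}}|\ge k,\qquad \|\dir(\alpha^{(k)})-\ba_k\|<1/k,\qquad
 |\ned(x^{\alpha^{(k)}},Y)-F(\ba_k)|<1/k.
\]
These vectors grow in direction $\ba$, so the lemma gives $F(\ba_k)\to F(\ba)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
We use quantifier elimination over the reals~\cite{BPRoy} in the following form. Consider a prenex formula of bit length $\ell$, with $v$ variables, a fixed number of quantifier blocks, and integer polynomials of degree at most two. An equivalent quantifier-free formula can be computed in time $\ell^{\,v^{O(1)}}$.

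If all period vectors of $S_X$ are zero, then $X$ is finite and the answer is $0$. Otherwise, by Theorem~\ref{thm:LP}, a real number $\nu$ is at most $\dAH_{\ned}(X,Y)$ exactly when
\[
 \exists\ba\in D_X\ \ \forall f,\tau,\lambda:\quad
 \bigwedge\bigl((f,\tau,\lambda)\text{ is feasible for }\LP_{\ba,\pi}\ \Rightarrow\ \wgt(f)\ge\nu\bigr).
\]
The conjunction ranges over $\pi\in\Pi$ and the linear components of $S_Y$. Membership in $D_X$ is expressed by $\ba\in\Delta$ and $\ba=U\eta$, for existentially quantified $\eta\ge0$ and one of the period matrices $U$ of $S_X$. One set of variables $f_e$, indexed by the edges of all the graphs $G_{ij}$, serves for every $\pi$.

The formula has two quantifier blocks, polynomially many variables, degree at most two, and at most exponential length. In exponential time we therefore obtain a description of the half-line $(-\infty,\dAH_{\ned}(X,Y)]$ by signs of univariate integer polynomials. Its endpoint is a root of one of the nonzero polynomials in that description. Real root isolation and sign evaluation identify it in time polynomial in the size of the description.
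\end{proof}

\end{document}
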